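# One-way circuits and the classification of causal loops in relative locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify causal loops in relative locality with κ-Poincaré momentum space, for any number of loops and to all orders in 1/κ. The notion that replaces orientability is that of a *one-way circuit*, a closed chain of particles for which the lines attached on one side are all incoming or all outgoing. Particles on such a circuit must be massless. A planar event-net has a solution with massive particles if and only if it contains no one-way circuit. On a surface of any genus we determine exactly which curves can carry a causal loop. We also show that x independence protects the causality of a single loop only below a sharp total incoming energy, κ ln 16.

## I. Introduction

Relative locality describes interacting classical particles whose momenta take values in a curved space [1]. Each worldline lies in the cotangent space at its own momentum, and interactions glue these spaces together according to a nonlinear addition law. No common spacetime orders the events, so the consistency of the causal order must be derived from the equations of motion. The usual testing ground is κ-Poincaré momentum space [2,3].

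Chen found that this order can fail: two events can each lie in the past of the other [4]. Banburski found loops that violate global momentum conservation [5]. Chen then organized single loops by their orientability [6]. An orientable loop is x independent, conserves global momentum and cannot be a causal loop. For one of the two orientations, the last statement was obtained for energies up to κ. For nonorientable loops, Ref. [6] argued from the time component of the closure condition that causality can fail, without deciding for which loops it does. Later, Amelino-Camelia, Bianco, Brighenti and Buonocore showed that enforcing translation invariance removes the loop of Ref. [4], working mainly in 1+1 dimensions and at leading order in 1/κ [7]. We know of no more general criterion.

Which nonorientable loops can actually violate causality? What takes the place of orientability in a process with many loops? Does x independence by itself forbid causal loops?

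We answer these questions with two clocks, an advanced and a retarded one. Both run forward along every worldline, and they jump in opposite directions across a worldline. They show that one-way circuits obstruct massive solutions at all energies (Sec. III A). Without such circuits every event-net has a massless solution (Sec. III B), and every planar event-net has a massive one (Secs. III C and III D). In arbitrary genus we obtain a complete topological classification of causal loops (Sec. III E). Finally we construct x-independent causal loops and find their exact energy threshold (Sec. III F).

## II. Preparation

### A. Particles in κ-Poincaré momentum space

We set κ = 1. The addition law and the mass shell are [3]

$$p\oplus q=(p_0+q_0,\ \vec p+e^{-p_0}\vec q\,),\qquad \mathcal C(p)=\cosh p_0-\tfrac12e^{p_0}|\vec p\,|^2=\cosh m .$$

Write $r=e^{-p_0}$. A momentum is future directed and timelike or null exactly when

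$$p_0>0,\qquad |\vec p\,|\le 1-r, \tag{1}$$

and it is massive when the second inequality is strict.

An *event-net* is a finite connected directed graph with internal and external lines. Every event has at least one incoming and one outgoing line. As in Ref. [6], an event carries a conservation law

$$\mathcal K=k_1\oplus\dots\oplus k_n=0,$$

with one term for each line end at the event: $p$ for an incoming end and $\ominus p$ for an outgoing one. Momenta are constant along lines. The remaining equations of motion are [1]

$$\Delta x^a=\mathcal N\,\frac{\partial\mathcal C}{\partial p_a},\qquad x^a\big|_{\rm end}=\pm z^b\frac{\partial\mathcal K_b}{\partial p_a}. \tag{2}$$

Here $\Delta x$ is the displacement along an internal line, $z$ is the Lagrange multiplier of the event, and the upper sign is for incoming ends. Using $\mathcal C$ in place of the squared geodesic distance only rescales $\mathcal N$. A cyclic permutation of the terms of $\mathcal K$ only redefines $z$, so the ends at each event are cyclically ordered.

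A *solution* satisfies these equations, with (1) on every line and $\mathcal N>0$ on every internal line. It is *massive* if all its particles are massive. We do not prescribe the masses.

### B. Positions of corners

A *corner* is the gap between two consecutive ends at an event. Every end has two corners. The *left* corner is the one before an incoming end or after an outgoing end, and the other is the *right* corner.

Momenta act on vectors $y=(t,\vec x)$ by

$$y\triangleleft p=(t+\vec x\cdot\vec p,\ e^{-p_0}\vec x),\qquad (y\triangleleft p)\triangleleft q=y\triangleleft(p\oplus q).$$

To the corner after $k_j$ we assign the position $y=z\triangleleft P$, where $P=k_1\oplus\dots\oplus k_j$. At either kind of end $P_R=P_L\oplus p$, and therefore

$$y_R=y_L\triangleleft p. \tag{3}$$

To evaluate (2), vary the momentum at one end. To first order,

$$\delta\mathcal K=\pm\big(P_L\oplus\zeta\ominus P_L\big),\qquad \zeta=(p+\delta p)\ominus p=(\delta p_0,\ \delta\vec p+\vec p\,\delta p_0),$$

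and $P\oplus\zeta\ominus P=(\zeta_0,\ e^{-P_0}\vec\zeta+\zeta_0\vec P)$. It follows that

$$\pm z^b\delta\mathcal K_b=t_L\zeta_0+\vec x_L\cdot\vec\zeta=t_R\,\delta p_0+\vec x_L\cdot\delta\vec p .$$

So the worldline ends at the point $(t_R,\vec x_L)$. With $\alpha=\mathcal N/r>0$, the first equation of (2) and Eq. (3) give the displacement of the two corners along an internal line:

$$\Delta y_L=\alpha\Big(\frac{1-r^2+|\vec p\,|^2}{2},\,-\vec p\Big),\qquad \Delta y_R=\alpha\Big(\frac{1-r^2-|\vec p\,|^2}{2},\,-r\vec p\Big). \tag{4}$$

Equations (3), (4) and $\mathcal K=0$ are equivalent to the equations of motion. Given (3), either half of (4) implies the other.

### C. Advanced and retarded clocks

At each corner define

$$T^\pm=t\pm|\vec x|.$$

These clocks have two properties.

**Crossing a line.** By (3) and (1),

$$T^-_R-T^-_L=\vec x_L\cdot\vec p+(1-r)|\vec x_L|\ge0,\qquad T^+_R-T^+_L=\vec x_L\cdot\vec p-(1-r)|\vec x_L|\le0. \tag{5}$$

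**Following a line.** By (4), $\Delta t>0$ on both sides, and

$$\Delta t_L-|\Delta\vec x_L|=\tfrac\alpha2\big[(1-|\vec p\,|)^2-r^2\big],\qquad \Delta t_R-|\Delta\vec x_R|=\tfrac\alpha2\big[1-(r+|\vec p\,|)^2\big].$$

Both expressions are nonnegative, and they vanish only for massless particles. Hence on either side of a line

$$\Delta T^\pm\ge\Delta t-|\Delta\vec x|\ge0. \tag{6}$$

We also need the case of equality. If $\Delta T^-=0$, then $\Delta|\vec x|=|\Delta\vec x|=\Delta t>0$. The particle is then massless, and its initial $\vec x$ is a nonnegative multiple of $-\vec p$. By (5), the two corners at its starting end have the same $T^-$.

Likewise, if $\Delta T^+=0$, the particle is massless, $|\vec x|$ strictly decreases, and the two corners at its starting end have the same $T^+$.

### D. One-way circuits and the surface of an event-net

Suppose a path reaches an event through the end $h$ and leaves through $h'$. The ends and corners after $h$ and before $h'$ lie on its *right*, and the others lie on its *left*.

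A *circuit* is a closed walk that follows the directions of the lines. A *causal loop* is a circuit that visits no event twice. We call a circuit

- *leftward* if all ends on its right are incoming, or all ends on its left are outgoing;
- *rightward* if all ends on its right are outgoing, or all ends on its left are incoming.

A circuit of either kind is *one-way*, because energy can cross it in only one direction. An orientable loop in the sense of Ref. [6] has no ends at all on one side. If it is directed, it is therefore both leftward and rightward.

Following the ribbon construction of 't Hooft [8], we thicken events to discs and lines to ribbons, respecting the cyclic orders. External lines end on boundary circles, where they leave incoming or outgoing *marks*. Capping the unmarked circles gives the surface $\Sigma$ of the net. We call the net *planar* if $\Sigma$ has genus zero. Any number of its faces may contain external lines, so every single loop is planar.

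## III. Implications of one-way circuits

### A. One-way circuits are massless

**Theorem 1.** *In any solution of any event-net, all particles on a one-way circuit are massless. If some line lies on both a leftward and a rightward circuit, the net has no solution.*

Take a circuit whose right ends are all incoming, and follow its right corners. Every end we pass is crossed from its left corner to its right corner. By (5) and (6), $T^-$ never decreases. Since we return to the starting corner, $T^-$ is constant.

If instead the left ends are all outgoing, follow the left corners. We now move backward in each cyclic order, so again every end is crossed from left to right, and $T^-$ is constant.

Thus on a leftward circuit every particle is massless and $|\vec x|$ strictly increases along every line. On a rightward circuit the ends are crossed from right to left, so the same argument applies to $T^+$. There every particle is massless and $|\vec x|$ strictly decreases. No line can do both, which proves the theorem.

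In particular, orientable loops of either orientation preserve causality at all energies.

### B. Nets without one-way circuits have solutions

**Theorem 2.** *If an event-net has no rightward circuit, or has no leftward circuit, then it has exact solutions with massless particles at arbitrarily low energy.*

Suppose there is no rightward circuit. We first construct numbers $f>0$ on the lines and $U$ on the corners such that

$$U_L-U_R=f\ \text{ at every end},\qquad \Delta U>0\ \text{ along every internal line}. \tag{7}$$

Extend a given line $e$ to a directed path as follows.

- Toward the future, leave each event by the nearest outgoing end preceding the end of arrival. All ends on the left of this part of the path are incoming.
- Toward the past, enter each event by the nearest incoming end preceding the end of departure. All ends on the right of this part are outgoing.

Each part terminates on an external line. Otherwise it would become periodic and give a rightward circuit.

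For each passage through an event after $e$, add 1 to the corners on the left of the path. For each passage before $e$, subtract 1 from the corners on its right. At every end, $U_L-U_R$ then counts how often the path uses that line.

Now consider $\Delta U$. On a traversal of an internal line other than the chosen traversal of $e$, the contributions of the two adjacent passages cancel. On the chosen traversal they give $+1$. The remaining contributions raise $U$ at incoming ends or lower it at outgoing ends. Hence $\Delta U\ge0$ everywhere, and $\Delta U\ge1$ on $e$ if $e$ is internal. Summing over all $e$ gives (7).

For a unit vector $\vec n$ and any $\epsilon>0$, set

$$p=\big(\epsilon f,\ -(1-e^{-\epsilon f})\vec n\big),\qquad y=e^{\epsilon U}(1,\vec n).$$

These momenta lie in a one-parameter subgroup, and $f$ is conserved at each event by (7). So $\mathcal K=0$. Equation (3) holds by (7). Equation (4) reads $\Delta y_L=\alpha(1-r)(1,\vec n)$, which holds with some $\alpha>0$.

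If there is no leftward circuit, apply the construction with all cyclic orders reversed. This gives $U_R-U_L=f$ and $\Delta U>0$. A solution is then $p=(\epsilon f,(1-e^{-\epsilon f})\vec n)$ with $y=e^{-\epsilon U}(-1,\vec n)$.

### C. Massive solutions from an electrical network

A *network solution* consists of resistances $A_e>0$ on the internal lines and, for each $s=\pm1$, currents $q^s>0$ on all lines and potentials $U^s$ on the corners. They must satisfy

$$U^s_L-U^s_R=s\,q^s,\qquad \Delta U^s=A_e\,q^s_e. \tag{8}$$

The resistances are the same for both signs. The first equation implies that current is conserved at each event.

The electrical analogy is the familiar one for the Landau equations [9]. The first equation is a momentum-dependent shift of the kind met in noncommutative field theory, where it is known to produce acausal effects [10].

**Lemma.** *A net with a network solution has exact massive solutions at arbitrarily low energy.*

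We first prove a uniqueness property. Take any real solution of (8) whose external currents vanish. Let $\sigma=+1$ at incoming ends and $\sigma=-1$ at outgoing ends. Then

$$\sum_eA_eq_e^2=\sum_{\rm ends}\sigma q\,\frac{U_L+U_R}{2}=\frac s2\sum_{\rm ends}\big(U_{\rm before}^2-U_{\rm after}^2\big)=0, \tag{9}$$

because the last sum telescopes around each event. So all currents vanish and $U$ is constant. In particular, a net with a network solution has an external line.

Now make the ansatz

$$p=\epsilon(q_0,q_1\vec n),\qquad y=\big(t,(\epsilon^{-1}+\xi)\vec n\big),\qquad \alpha=A/\epsilon .$$

Equations (3) and (4) become

$$t_R-t_L=(1+\epsilon\xi_L)q_1,\qquad \xi_R-e^{-\epsilon q_0}\xi_L=\frac{e^{-\epsilon q_0}-1}{\epsilon},$$

$$\Delta t_L=A\,\frac{1-e^{-2\epsilon q_0}+\epsilon^2q_1^2}{2\epsilon},\qquad \Delta\xi_L=-Aq_1 .$$

They are analytic at $\epsilon=0$. There they reduce to (8), with $U^s=t+s\xi$ and $q^s=q_0-sq_1$.

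Hold fixed the resistances, the position of one corner, and the momenta of all external lines but one. There are as many corners as ends, so the system is square. Its Jacobian at $\epsilon=0$ is invertible. Indeed, in the homogeneous system the last external current vanishes by conservation, and then (9) applies. The implicit function theorem gives exact solutions for small $\epsilon>0$.

Going around an event gives $y\triangleleft\mathcal K=y$. Since $\vec x\ne0$ is parallel to $\vec{\mathcal K}$, this forces $\mathcal K=0$. Finally, $q^\pm>0$ means $q_0>|q_1|$, so (1) holds strictly for small $\epsilon$. This proves the lemma.

It is useful to eliminate the potentials. Let $\gamma$ be a simple closed path, not necessarily directed, and let $\Phi(\gamma)$ be the net current flowing into it through the ends on its right. Following its right corners gives

$$\sum_{e\in\gamma}\pm A_eq^s_e=s\,\Phi(\gamma), \tag{10}$$

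where the sign records whether $e$ points along $\gamma$.

Conversely, suppose conserved currents satisfy (10) on the fundamental cycles of a spanning tree. The first equation of (8) fixes $U$ at each event up to a constant. The tree lines fix the relative constants, and (10) gives the second equation on the remaining lines.

### D. Planar nets: no one-way circuit ⇔ massive solution

**Theorem 3.** *A planar event-net has a massive solution if and only if it has no one-way circuit. In that case it has massive solutions at arbitrarily low energy.*

Necessity is Theorem 1. For sufficiency we construct a network solution. In a planar net, conservation makes $\Phi(\gamma)$ equal to the net external current entering on the right of $\gamma$, so it acts as a prescribed electromotive force.

**Blocks.** A *block* is a strongly connected component that contains at least one line. Regard it as a plane graph. A face of the block is a *port* if some line outside the block ends on the block within that face. Let $\phi_F$ be the net current entering the block through the face $F$. For a cycle in the block, $\Phi(\gamma)$ is the sum of $\phi_F$ over the faces on its right.

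Form the dual graph of the block, with an arrow from the left face to the right face of each line. It is acyclic, since a directed dual cycle would be a cut crossed in only one direction. Call its sources and sinks *directed faces*. The boundary of a directed face is a circuit. This circuit is not one-way, so every directed face is a port with both incoming and outgoing lines.

Add up maximal directed dual paths, one through each arrow. This gives a dual flow $w_e>0$. Its net inflow $\mathcal E_F$ is nonzero exactly at the directed faces, and

$$\sum_{e\in\gamma}\pm w_e=\sum_{F\text{ on the right of }\gamma}\mathcal E_F .$$

Choose a circulation $j_e>0$ on the block, for example a sum of directed cycles covering all its lines, and put $A_e=w_e/j_e$. Then $j$ is the unique circulation satisfying (10) when $\phi=s\mathcal E$. By continuity, that circulation stays positive for every nearby $\phi$ with $\sum_F\phi_F=0$.

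**Regions.** Delete the lines of each block, and replace its events by one node for each port. Call the connected pieces that remain *regions*. They contain no directed cycles.

Each connected piece of the complement of a block lies in a single face of that block. Hence the graph with blocks and regions as vertices and ports as edges is a tree.

In a region, every event and every directed port has both incoming and outgoing lines. Add up maximal directed paths, one through each line. This gives a current $f>0$ that is conserved at all events and at all directed ports. Number the nodes increasingly along the lines, and let $A_e$ be the increase along $e$ divided by $f_e$. Then $\sum\pm A_ef_e=0$ on every cycle of the region.

The *boundary data* of $f$ are its external currents and its net flows into the ports. They do not all vanish, since $f$ is positive and the region is acyclic. For all nearby boundary data obeying overall conservation, Kirchhoff's laws with these resistances still give positive currents.

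**Matching.** Fix $s$. At each port, the block proposes the value $s\mathcal E_F$ for $\phi_F$, and the region proposes the net flow of $f$. At least one of these is zero: the region's at a directed port, and the block's at any other. Give the port the sign of the nonzero proposal, or the sign $+$ if both vanish.

In each block and each region, change the vanishing port entries to small numbers of the assigned signs, and compensate in one nonvanishing entry. All currents remain positive. The two proposals at every port now have the same sign.

Since blocks and regions form a tree, we can rescale their data by positive factors, one after another, until the proposals agree. This fixes positive external currents for the sign $s$. The resistances do not depend on $s$.

**Assembly.** Use the resistances $\eta A_e$ in the blocks and $A_e/\eta$ in the regions, and write $q_e=j_e/\eta$ on block lines. Choose a spanning tree of the net containing a spanning tree of each block. With the external currents fixed, conservation and (10) take the following form.

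1. The region currents are conserved at every event outside the blocks, and in total at each block.
2. At all but one event of each block, the divergence of $j$ equals $\eta$ times a sum of region currents.
3. On fundamental cycles inside a block, $\sum\pm A_ej_e=s\Phi$.
4. On the other fundamental cycles, $\sum_{\rm regions}\pm A_eq_e=\eta\big(s\Phi-\sum_{\rm blocks}\pm A_ej_e\big)$.

At $\eta=0$, conditions 1 and 4 are Kirchhoff's laws for the net with its blocks contracted. Every cycle of that net lies in one region, so the unique solution consists of the region currents found above. Conditions 2 and 3 then have the positive block circulations as their unique solution.

The linear system is thus uniquely solvable at $\eta=0$, with a positive solution. The same holds for small $\eta>0$ and for both signs $s$. This is a network solution, and the lemma completes the proof.

Theorems 1–3 settle the single loops of Ref. [6]. Consider a directed single loop with at least one incoming and one outgoing external particle.

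- If one side is empty, so that the loop is orientable, there is no solution.
- If neither side is empty but one has particles of only one kind, solutions exist, and all their loop particles are massless.
- If each side has both an incoming and an outgoing particle, massive solutions exist.

A massive particle can therefore lie on a single causal loop only if there are at least four external particles. The example of Ref. [4] has exactly four, placed as the third case requires.

### E. Causal loops on arbitrary surfaces

**Theorem 4.** *Let $\Sigma$ be a connected marked surface with marks of both kinds, and let $\gamma$ be a simple closed curve in its interior. Consider event-nets with surface $\Sigma$ in which $\gamma$ is a causal loop.*

*(i) If $\gamma$ separates $\Sigma$ and one side has no marks, no such net has a solution.*

*(ii) If $\gamma$ separates $\Sigma$, both sides have marks, and one side has marks of only one kind, then the particles on $\gamma$ are massless in every solution. Some such net has a solution.*

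*(iii) In all other cases, including every nonseparating $\gamma$, some such net has massive solutions at arbitrarily low energy.*

**The obstruction.** Suppose the right side of $\gamma$ has no outgoing mark. Among all corners on that side, let $M$ be the set where $T^-$ is largest. Take a corner in $M$, and let $h$ be the end that follows it.

- If $h$ is incoming, the next corner is in $M$ by (5).
- If $h$ is outgoing, its line is internal. By (6), the right corner at its far end is in $M$, and $\Delta T^-=0$. By the equality case in Sec. II C, the next corner at the original event is also in $M$, unless $h$ belongs to $\gamma$.

Suppose $M$ had no corner at an event of $\gamma$. It would then consist of all the corners of a set of events that no line leaves. By energy conservation no line could enter that set either, contradicting connectedness.

So $M$ contains a corner on $\gamma$. By the two rules above it contains all the right corners of $\gamma$. The particles on $\gamma$ are therefore massless, and $|\vec x|$ strictly increases along each of their lines.

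By (3), the passages through the events of $\gamma$ multiply $|\vec x|$ in total by $e^{-E}$, where $E$ is the net energy entering $\gamma$ from the right. The loop can close only if $E>0$. But $E$ is the energy of the incoming external particles on that side, so the side must have a mark.

If it is the left side that has no outgoing mark, use $T^+$ and move backward in the cyclic orders. Then $|\vec x|$ decreases along the lines and is multiplied by $e^{E}$ at the events, where $E$ now enters from the left. The conclusion is the same.

Finally, reversing all lines and all cyclic orders and sending $y\to-y$ preserves (3), (4) and $\mathcal K=0$. This symmetry covers sides without incoming marks. We have proved (i) and the first half of (ii).

**Adding topology.** Every marked surface with marks of both kinds carries an acyclic net with a network solution.

To construct it for genus $g$ and $b$ boundary circles, join event 1 to event 2 by $2g+1$ lines with the same cyclic order at both events. This gives genus $g$ and one face. Doubling a line $b-1$ times gives $b$ faces, each with corners at both events. Insert the external lines of each circle into one face, in their prescribed order, with some incoming line at event 1 and some outgoing line at event 2.

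Choose positive, overall conserved external currents that are large on these two lines. A positive net current then passes from 1 to 2. Give all internal lines the same resistance $A$. As $A\to\infty$, the solution of (10) tends to an equal division of this current. It is therefore positive for large $A$.

Network solutions can also be glued. Join an outgoing external line of one net to an incoming external line of another. For each $s$, rescale the currents and potentials of the first net to match the current on this line. Then shift its potentials so that (8) holds on the new internal line with resistance 1.

**Separating curves.** Suppose both sides have marks of both kinds. Start from a single loop with one incoming and one outgoing line on each side. It has a network solution by Sec. III D.

For each side of $\gamma$, cap $\gamma$ with a disc and take the acyclic net on the resulting surface. Glue one outgoing line of this net to the incoming line on that side of the loop. The outgoing line of the loop takes the place of the mark that was used. We recover the pair $(\Sigma,\gamma)$, and the lemma applies.

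For (ii), treat a side with only incoming marks as follows. Give the loop a single incoming line on that side, and attach an acyclic net with one additional outgoing line as the connector. Exchange the roles for a side with only outgoing marks. Treat a side with both kinds as before.

The only circuits of this net are $\gamma$ and its repetitions. They are not both leftward and rightward, because neither side is empty and $\Sigma$ has marks of both kinds. Theorem 2 gives a solution.

**Nonseparating curves.** Consider the two-loop process

$$\mathcal K_1=k\ominus b\oplus a\ominus c,\qquad \mathcal K_2=c\ominus k'\oplus b\ominus a .$$

The lines $b,c$ run from event 1 to event 2, and $a$ runs back. The surface has genus one and a single face, so its causal loops are nonseparating. Equations (10) read

$$A_cq_c+A_aq_a=s(q_b-q_{k'}),\qquad A_bq_b+A_aq_a=s(q_k-q_c).$$

With all resistances equal to $1/3$ and $q^\pm_k=q^\pm_{k'}=3$, they are solved by the conserved currents

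$$(q_a,q_b,q_c)^+=(2,4,1),\qquad (q_a,q_b,q_c)^-=(2,1,4).$$

If $\Sigma$ has genus $g$, glue to $k$ the acyclic net of genus $g-1$ with the marks of $\Sigma$. The result has surface $\Sigma$, a nonseparating causal loop and a network solution. Any two nonseparating simple closed curves on $\Sigma$ are related by a homeomorphism fixing the boundary [11]. This completes the proof.

The last example shows that with two loops, one incoming and one outgoing particle are enough for a massive causal loop.

### F. Flat causal loops and their energy threshold

Consider a single causal loop. By (3), transport around its right corners is the map $y\mapsto y\triangleleft h$, where $h$ is the ordered sum of the external terms on the right. This map is conjugate to the transport around the left corners, and to the operator $H_{tot}$ of Ref. [6].

For given momenta, the loop is therefore flat, or x independent, exactly when $h=0$. The ordered sum on each side then vanishes, so momentum is globally conserved. Any solution can be translated by an arbitrary four-vector.

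**Theorem 5.** *In any solution of a flat single causal loop, the incoming external particles on each side have total energy at least $\kappa\ln4$. The total incoming energy is thus at least $\kappa\ln16$. This value is attained, and massive solutions approach it arbitrarily closely.*

**The bound.** We use the classical picture of de Sitter space as a space of balls. A momentum acts on $\mathbb R^3$ by $\vec u\mapsto\vec p+r\vec u$, and $\oplus$ is the composition of these maps. Condition (1) says that the closed unit ball is mapped into itself. It is mapped into its interior exactly when the particle is massive.

Choose one side of the loop. Assign momenta $P$ to its corners, constant along the loop lines and with $P_R=P_L\oplus p$ across external ends. Flatness makes this assignment consistent.

Each corner now has a ball, with centre $\vec c=\vec P$ and radius $\rho=e^{-P_0}$. Consecutive balls are nested and form a closed chain. Define the length of a chain as $\sum|\Delta\ln\rho|$. Our closed chain has length $2E$, where $E$ is the incoming energy on this side.

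For fixed $\vec u$, the quantity

$$t+\vec x\cdot(\vec u-\vec c\,)/\rho$$

is unchanged across external ends, by (3). If $\vec u$ is interior to every ball, this quantity strictly increases along every loop line, since $\Delta t>0$ and $\Delta t\ge|\Delta\vec x|$. The loop then cannot close. We show that such a point exists when $E<\ln4$, adapting the two-point argument used to enclose a closed curve in a ball [12].

Inserting intermediate balls if necessary, choose two balls $B_1,B_2$ that cut the chain into halves of length $E$. Any ball $B=(\vec c,\rho)$ of the chain is joined to them by chains whose lengths satisfy $d_1+d_2=E$.

Follow the chain from $B_i$ to $B$, keeping a ball that contains all the balls met so far. A shrinking step needs no change. When the current radius grows by $\delta$, move the containing centre by the same vector as the current centre and add $\delta$ to the containing radius. The containing radius then grows by no larger a factor than the current one.

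If $d_i^+$ is the length of the growing steps, the chain thus lies in a ball of radius

$$H_i=\rho_ie^{d_i^+}=\sqrt{\rho\rho_i}\;e^{d_i/2}.$$

Put $\chi_i=2H_i/\rho_i-1\ge1$. Since the containing ball holds both $B$ and $B_i$, we have $\rho+|\vec c-\vec c_i|\le\rho_i\chi_i$. For the point $\vec u=(\rho_2\vec c_1+\rho_1\vec c_2)/(\rho_1+\rho_2)$, which does not depend on $B$, this gives

$$\rho+|\vec c-\vec u|\le\frac{\rho_1\rho_2}{\rho_1+\rho_2}(\chi_1+\chi_2)\le\frac{\sqrt{\rho_1\rho_2}}{4}(1+\chi_1)(1+\chi_2)=\rho\,e^{E/2}.$$

The second inequality uses $\rho_1+\rho_2\ge2\sqrt{\rho_1\rho_2}$ and $(\chi_1-1)(\chi_2-1)\ge0$. For $E<\ln4$ we obtain $|\vec c-\vec u|<\rho$, as required.

**Sharpness.** Take two events, with a line $a$ from 1 to 2 and a line $b$ from 2 to 1. Let

$$\mathcal K_2=a\ominus l_1\oplus l_2\ominus b\ominus l_3\oplus l_4 ,$$

and let $\mathcal K_1$ have the same form, with $a$ and $b$ exchanged and four other external particles.

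Fix $0<\lambda<1$ and $0\le\delta<\lambda^2$. To the six corners of event 2, starting before $a$, assign the balls whose diameters on the axis $\vec n$ are

$$[\delta,1],\quad[\delta/\lambda,\lambda],\quad[-\lambda-\delta,\lambda+\delta],\quad[-\lambda,-\delta/\lambda],\quad[-1,-\delta],\quad[-1-\delta,1+\delta].$$

At event 1, starting before $b$, use their reflections through the origin.

Each ball determines a momentum $P$, and each line receives $p=\ominus P_L\oplus P_R$. The conservation laws telescope to zero, and the nesting of the balls gives (1). The chains of balls close on both sides, so the loop is flat.

Put $y=0$ at the corners of event 1 and $y=(0,\vec n)\triangleleft P$ at those of event 2. Then (3) holds. Let $(c,\rho)$ and $(c',\rho')$ be the centres and radii of the first two intervals. They satisfy

$$c^2-\rho^2=c'^2-\rho'^2=\delta,\qquad c>c'.$$

The line $a$ has $\vec p=(c'-c)\vec n/\rho$, $r=\rho'/\rho$ and $\Delta y_L=(c,\rho\vec n)$. Substitution shows that (4) holds with $\alpha=\rho^2/(c-c')>0$. The line $b$ is its mirror image, so we have a solution.

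For $\delta=0$, each of the four incoming particles has energy $\ln2$, for a total of $\ln16$. For $\delta>0$ all the nestings are strict, so the solution is massive. Its total incoming energy tends to $\ln16$ as $\delta\to0$. This proves the theorem.

For $\lambda$ near 1 and small $\delta$, every individual particle in this example has energy below $\kappa$. There is no conflict with Ref. [7], which concerns a different loop. An expansion in $1/\kappa$ cannot detect the threshold.

## IV. Conclusion and Discussion

Orientability is sufficient for causality, but the property that decides the question is whether energy can cross a circuit in both directions. For a causal loop $\gamma$, the possibilities are as follows.

| Position of $\gamma$ in $\Sigma$ | Solutions |
|---|---|
| Separating, with no external particles on one side | None |
| Separating, with both sides occupied and only one kind of external particle on one of them | Only with massless particles on $\gamma$ |
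| Any other position | Massive, at arbitrarily low energy |

The exclusions hold for every net, and each allowed case is realized on every surface. For planar nets, Theorem 3 goes further and decides the existence of massive solutions for each net individually.

Some questions remain open. Our constructions leave the masses free, so a fixed mass spectrum may remove some solutions, although it cannot evade the exclusions. For an individual nonplanar net without one-way circuits, we have proved that massless solutions exist, but not that massive ones do. We have also not treated the conjecture of Ref. [6] on the x dependence of nonplanar nets, or conservation laws that include spectator particles.

The massive solutions built from networks have durations of order one and energies of order $\epsilon\kappa$, and they lie at distances of order $1/\epsilon$ from the origin. This is the scaling already seen in the example of Ref. [4]. The flat causal loops of Theorem 5 can occur at any distance, but they need Planckian energy. A rule intended to exclude causal loops at all energies must therefore demand more than x independence of the given solution.
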